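\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CI}{\mathrm{CI}_n}
\newcommand{\dhat}{\widehat\delta_n}
\newcommand{\shat}{\widehat\sigma}
\newcommand{\xbar}{\overline{\xi}_n}
\newcommand{\Phat}{\widehat P_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Must the bounds be known?\\ Non-asymptotically valid plug-in confidence intervals for expectations, linear regressions and smooth functions of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing confidence intervals that are both non-asymptotically valid and asymptotically efficient are computed from a known bound on the support or on some moments. We show that two-sided intervals do not need such a bound. We enlarge the delta-method interval by a multiple of an empirical Berry--Esseen term, and return the real line when that term is large. For every smooth function of finitely many expectations, this interval has at least nominal coverage whenever the kurtosis is at most $\kappa n$, where $\kappa$ is any constant below an explicit threshold $\kappa_\alpha$. At level 95\%, $1/\kappa_\alpha\approx6.3$. The threshold cannot be improved, even with a known bound. More generally, the interval is valid under a condition that involves no moments and that is necessary, up to an arbitrarily small margin, for any uniformly efficient interval. We also find the limiting width of the shortest valid interval for an expectation above the threshold, and we give a closed-form interval for heteroskedastic linear regressions. The results are theoretical: the multiplier given by our proof is too large for practical use.

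\medskip\noindent
\textbf{Keywords}: non-asymptotic inference; plug-in; delta method; Bahadur--Savage theorem.

\noindent
\textbf{MSC Classification}: 62G15; 62J05.
\end{abstract}

\section{Introduction}

Derumigny, Girard and Guyonvarch \cite{DGG} construct confidence intervals for expectations and regression coefficients that are valid at every sample size and merge, in the limit, with those based on the Central Limit Theorem (CLT). They leave two problems open. First, the user must supply bounds on unknown moments: one for an expectation and four for a regression. Looser bounds give wider intervals, and replacing the bounds by estimates forfeits the guarantee \cite[Section 5.1]{DGG}. Second, it is not known how short a valid interval can be \cite[Section 5.3]{DGG}.

The first problem looks unavoidable. A sample carries no information on events of probability much smaller than $1/n$, and such events can make the kurtosis arbitrarily large \cite{BS}. The following special case of our results shows that plug-in can nevertheless be valid. We write $z$ for the standard Gaussian quantile of order $1-\alpha/2$, and $\xbar$ and $\shat^2$ for the empirical mean and variance of a real sample.

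\begin{prop}\label{prop:intro}
Let $\alpha\in(0,1)$ and let $\kappa_\alpha>0$ be the constant defined in \eqref{eq:kappa}, so that $\kappa_{0.05}\approx0.159$. Let $\dhat:=\sum_{i=1}^n|\xi_i-\xbar|^3/(\sqrt n\,\shat)^3$, with $\dhat:=+\infty$ if $\shat=0$.
\begin{enumerate}
\item[(i)] If $0<\kappa<\kappa_\alpha$, there is a constant $C=C(\alpha,\kappa)$ such that the interval
\[
\Big[\xbar\pm\frac{\shat}{\sqrt n}\big(z+C\dhat\big)\Big]\ \text{ if }\dhat\le C^{-3},\qquad \R\ \text{ otherwise},
\]
contains the expectation with probability at least $1-\alpha$, for every $n$ and every distribution with kurtosis at most $\kappa n$.
\item[(ii)] If $\kappa>\kappa_\alpha$, no sequence of intervals with this guarantee has the asymptotic width of the CLT-based interval, even at a single Gaussian distribution.
\end{enumerate}
\end{prop}

Thus a kurtosis bound only serves to decide whether the sample is large enough. It does not enter the interval, whose relative excess width is $O_P(n^{-1/2})$ at every non-degenerate distribution with three moments. Proposition~\ref{prop:intro} follows from Theorems~\ref{thm:kurt} and~\ref{thm:short}. Our general results are the following.
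\begin{itemize}
\item We define a plug-in interval for $f(\E[\xi])$, where $\xi$ is a random vector and $f$ is any twice continuously differentiable function. It is valid unless deleting an event of probability of order $1/n$ moves the target by more than an explicit number of standard errors (Theorem~\ref{thm:main}). Up to a margin, this defeats every uniformly efficient interval (Theorem~\ref{thm:converse}). In that sense, the construction of Bahadur and Savage \cite{BS} is the only obstacle to combining validity and efficiency.
\item A kurtosis of at most $\kappa n$, with $\kappa<\kappa_\alpha$, is sufficient for every $f$. No bound on the derivatives of $f$ is needed (Theorem~\ref{thm:kurt}).
\item For an expectation, we determine the limiting width of the shortest valid interval as a function of $\kappa$ (Theorem~\ref{thm:short}).
\item For linear regressions, we obtain a closed-form interval that uses none of the four bounds of \cite{DGG} (Theorem~\ref{thm:ols}).
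\end{itemize}

Valid and efficient intervals for a bounded expectation go back to Romano and Wolf \cite{RW}; see \cite{AM,Ming} for recent constructions. For unbounded data, \cite{DGG} uses a known kurtosis bound, and Ramdas and Martinez-Taboada \cite{RM} use a known sub-Gaussian proxy or a known bound on a central moment of order greater than two. In all these works, the interval is a function of the bound. Hammouda, Minsker and Ndaoud \cite{HMN} find the optimal width, up to constant factors, over classes indexed by the share of the variance that a sample can reveal. They prove that adaptation to that share is impossible when it may be small. We work at the level of exact constants, and find a range in which adaptation has no first-order cost.

Several ingredients are borrowed. The lower bounds use the mixtures of \cite{BS}. It is classical that a small bias has only a second-order effect on two-sided coverage \cite[Chapter 1]{Cochran}, and bias-aware inference relies on this fact \cite{AK}. M\"uller \cite{Muller} makes the $t$-test more robust by treating extreme observations separately. Our validity condition is a population analogue of the sensitivity to dropping data studied in \cite{BGM}. The proofs use the two-sample symmetrization of \cite{VC} and the Berry--Esseen bound of Chen and Shao \cite{CS}, which was applied to the delta method in \cite{PM}.

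Section~\ref{sec:general} presents the interval and its general properties. Sections~\ref{sec:kurt} and~\ref{sec:ols} treat kurtosis conditions and linear regressions. Section~\ref{sec:practice} discusses limitations. All proofs are in the appendices.

\section{A plug-in confidence interval}\label{sec:general}

\subsection{Notation and quality measures}

We fix $\alpha\in(0,1)$. Let $Z$ be standard Gaussian, with distribution function $\Phi$ and density $\varphi$, and let
\[
\pi(b):=\Prob(|Z+b|>z).
\]
This function increases from $\alpha$ to $1$ as $|b|$ increases. We denote by $\|\cdot\|$ the Euclidean and operator norms, and by $\|\cdot\|_F$ the Frobenius norm. Inequalities between symmetric matrices refer to the positive semi-definite order, and $M^\dagger$ is the pseudo-inverse of $M$.

We observe i.i.d.\ vectors $\xi_1,\dots,\xi_n$ in $\R^k$, with empirical distribution $\Phat$ and mean $\xbar$. We write $\Prob_P$ when their common distribution is $P$. The function $f$ is twice continuously differentiable on an open set $\mathcal U\subset\R^k$. For a distribution $Q$ with mean $\mu_Q$ and covariance matrix $\Omega_Q$, possibly singular, let
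\[
|x|_Q:=\sup\{a'x:\ a'\Omega_Qa\le1\},\qquad
\sigma(Q)^2:=\nabla f(\mu_Q)'\,\Omega_Q\,\nabla f(\mu_Q).
\]
These are the Mahalanobis norm and, if $\mu_Q\in\mathcal U$, the delta-method variance. A radius $R>0$ is \emph{admissible} for $Q$ if the ellipsoid $\{x:|x-\mu_Q|_Q\le R\}$ lies in $\mathcal U$, if $\sigma(Q)>0$, and if
\[
R\,|h'\nabla^2f(x)h|\le\sigma(Q)\quad\text{whenever }|x-\mu_Q|_Q\le R\text{ and }|h|_Q\le1.
\]
Let $R(Q)\in[0,+\infty]$ be the supremum of the admissible radii, or $0$ if there is none. Define
\begin{equation}\label{eq:delta}
\delta_n(Q):=\frac1{\sqrt n}\Big(\E_Q\big[|\xi-\mu_Q|_Q^3\big]+\frac1{R(Q)}\Big),
\end{equation}
and set $\delta_n(Q):=+\infty$ if $Q$ has no second moment. The two terms measure non-normality and non-linearity. Since $\E_Q[|\xi-\mu_Q|_Q^2]$ is the rank of $\Omega_Q$, we always have $\delta_n(Q)\ge n^{-1/2}$.

An interval $I_n$ is \emph{valid} for a target $t$ under $P$ if $\Prob_P(t\in I_n)\ge1-\alpha$. It is \emph{asymptotically exact} if this probability tends to $1-\alpha$. Following \cite{RW,DGG}, a sequence $(I_n)$ is \emph{efficient at $Q$} if its endpoints under $Q$ are
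\[
f(\xbar)\pm z\,\sigma(Q)/\sqrt n+o_P\big(\sigma(Q)/\sqrt n\big).
\]
We call it \emph{uniformly efficient} if this holds along every sequence of pairs $(n,Q)$ with $\delta_n(Q)\to0$.

\subsection{Definition and intuition}

Let $\shat:=\sigma(\Phat)$ and $\dhat:=\delta_n(\Phat)$. For a constant $C\ge1$, our interval is
\begin{equation}\label{eq:CI}
\CI:=\begin{cases}
\Big[f(\xbar)\pm\dfrac{\shat}{\sqrt n}\big(z+C\dhat\big)\Big]&\text{if }\dhat\le C^{-3},\\[0.6em]
\R&\text{otherwise.}
\end{cases}
\end{equation}
For $k=1$ and $f(x)=x$, this is the interval of Proposition~\ref{prop:intro}. Replacing $\dhat$ by an upper bound enlarges the interval, and so preserves validity.

Let $P$ be any distribution on $\R^k$ and let $t\in\R$ be a target. For a Borel set $B$ with $P(B)>0$, write $P_B:=P(\,\cdot\mid B)$. We say that $B$ is \emph{$\eta$-regular} if $\delta_n(P_B)\le\eta$. For such a set, define
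\[
\lambda(B):=-n\log P(B),\qquad b(B):=\frac{\sqrt n\,\big(f(\mu_{P_B})-t\big)}{\sigma(P_B)}.
\]
With probability $e^{-\lambda(B)}$, all observations fall in $B$ and form a sample from $P_B$. An efficient interval then misses $t$ with probability close to $\pi(b(B))$. Its error probability is therefore at least about $e^{-\lambda}\pi(b)$.

This lower bound need not exceed $\alpha$. For small $\lambda$, the factor $e^{-\lambda}$ saves about $\alpha\lambda$, while the bias costs $\pi(b)-\alpha=O(b^2)$. For an expectation, the Cauchy--Schwarz inequality bounds $b^2$ by roughly $\lambda$ times the ratio of the variance outside $B$ to the variance inside $B$. Hence the saving exceeds the cost until a fixed share of the variance is hidden. To collect the saving, the interval must cover $t$ when a rare extreme point is observed. This is the role of the second case in \eqref{eq:CI}. The term $C\dhat$ pays for the error of the Gaussian approximation under $P_B$.

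\subsection{Properties of the interval}

Our main theorem requires no moment of $P$.

\begin{thm}[Validity]\label{thm:main}
For every $\eta\in(0,1)$, there is $C_0=C_0(\alpha,\eta,k)$ such that the following holds for all $C\ge C_0$, all $n\ge1$, all $f$, all $P$ and all $t\in\R$. If
\begin{equation}\label{eq:cond}
e^{-(1-\eta)\lambda(B)}\,\pi\big(b(B)\big)\le\alpha\qquad\text{for every $\eta$-regular set }B,
\end{equation}
then $\Prob_P(t\in\CI)\ge1-\alpha$.
\end{thm}

The enlargement vanishes at a rate that depends only on the true distribution.

\begin{prop}[Efficiency]\label{prop:eff}
\begin{enumerate}
\item[(i)] Along any sequence of pairs $(n,Q)$ with $\delta_n(Q)\to0$, we have $\dhat=O_P(\delta_n(Q))$ and
\begin{equation}\label{eq:clt}
\frac{\shat}{\sigma(Q)}\overset{P}{\longrightarrow}1,\qquad
\frac{\sqrt n\,\big(f(\xbar)-f(\mu_Q)\big)}{\sigma(Q)}\overset{d}{\longrightarrow}Z.
\end{equation}
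\item[(ii)] If $Q$ is fixed and has finite second moments, with $\mu_Q\in\mathcal U$ and $\sigma(Q)>0$, then $\dhat=o_P(1)$ and \eqref{eq:clt} holds.
\end{enumerate}
Consequently, for every $C$, the interval $\CI$ is uniformly efficient, and it is asymptotically exact uniformly over any class on which $\delta_1(Q)$ is bounded. It is efficient and asymptotically exact at every $Q$ as in (ii).
\end{prop}

The next result shows that condition \eqref{eq:cond} is necessary, apart from its margin. An efficient interval tailored to a given model can do essentially no better than $\CI$.

\begin{thm}[Converse]\label{thm:converse}
For each $n$, let $\Theta_n$ be any set of pairs $(P,t)$. Assume that some uniformly efficient sequence $(I_n)$ satisfies $\Prob_P(t\in I_n)\ge1-\alpha$ for all $n$ and all $(P,t)\in\Theta_n$. Let $\epsilon>0$.
\begin{enumerate}
\item[(i)] There is $\eta>0$ such that $e^{-\lambda(B)}\pi(b(B))\le\alpha+\epsilon$ for all $n$, all $(P,t)\in\Theta_n$ and all $\eta$-regular sets $B$.
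\item[(ii)] For $C$ large enough, $\Prob_P(t\in\CI)\ge1-\alpha-2\epsilon$ for all $n$ and all $(P,t)\in\Theta_n$.
\end{enumerate}
\end{thm}

\section{Expectations and functions of expectations}\label{sec:kurt}

\subsection{The critical kurtosis}

Let $\Theta(K)$ be the set of distributions $P$ on $\R^k$ with finite fourth moments such that
\[
\E_P\big[(a'(\xi-\mu_P))^4\big]\le K\,(a'\Omega_Pa)^2\qquad\text{for all }a\in\R^k.
\]
For $\lambda>0$ and $b\in\R$, define
\begin{equation}\label{eq:kappa}
\chi(b,\lambda):=\frac{b^4}{\lambda(\lambda+b^2)^2},\qquad
\kappa_\alpha:=\inf_{b>0}\ \chi\Big(b,\ \log\frac{\pi(b)}\alpha\Big).
\end{equation}
If an atom of mass $\lambda/n$ moves an expectation by $b$ standard errors, the resulting kurtosis is about $n\chi(b,\lambda)$. The function minimized in \eqref{eq:kappa} tends to $+\infty$ as $b\to0$, and approaches $1/\log(1/\alpha)$ from below as $b\to+\infty$. Therefore $0<\kappa_\alpha<1/\log(1/\alpha)$.

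\begin{thm}\label{thm:kurt}
Let $0<\kappa<\kappa_\alpha$. There is $C_0=C_0(\alpha,\kappa,k)$ such that, for all $C\ge C_0$, all $n\ge1$, all $f$ and all $P\in\Theta(\kappa n)$ with $\mu_P\in\mathcal U$,
\[
\Prob_P\big(f(\mu_P)\in\CI\big)\ge1-\alpha.
\]
\end{thm}

The constant does not depend on $f$, and $\sigma(P)$ may vanish. The theorem covers, for instance, correlations and ratios of expectations, and instrumental variable estimands with an arbitrarily weak first stage. This agrees with the impossibility results of \cite{Dufour}, because $\CI$ may be unbounded.

\subsection{The shortest valid interval for an expectation}

We now take $k=1$ and $f(x)=x$. For $\kappa>0$ and $\lambda\ge0$, let
\[
b_\kappa(\lambda):=\bigg(\frac{\lambda\sqrt{\kappa\lambda}}{1-\sqrt{\kappa\lambda}}\bigg)^{1/2}\quad\text{if }\kappa\lambda<1,\qquad b_\kappa(\lambda):=+\infty\quad\text{otherwise}.
\]
For $\lambda>0$, the inequality $|b|\le b_\kappa(\lambda)$ is equivalent to $\chi(b,\lambda)\le\kappa$. Let $\ell\ge0$, and let $U$ be a real random variable independent of $Z$. We call $(\ell,U)$ \emph{feasible} if
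\begin{equation}\label{eq:feasible}
e^{-\lambda}\,\Prob\big(|Z+U+b|>\ell\big)\le\alpha\qquad\text{for all }\lambda\ge0\text{ and all real }b\text{ with }|b|\le b_\kappa(\lambda).
\end{equation}
Let $\ell_\alpha(\kappa)$ be the infimum of $\ell$ over feasible pairs. In the next theorem, intervals may depend on $\kappa$ and may be randomized, and $|I|$ is the width of $I$.

\begin{thm}\label{thm:short}
Let $\kappa>0$.
\begin{enumerate}
\item[(i)] Assume that $I_n$ is valid over $\Theta(\kappa n)$ for every $n$. If $\sqrt n\,|I_n|\le2\ell\,\sigma(Q)+o_P(1)$ under one non-degenerate $Q$ with a finite fourth moment, then $\ell\ge\ell_\alpha(\kappa)$.
\item[(ii)] Let $\kappa<1/\log(1/\alpha)$ and $\ell>\ell_\alpha(\kappa)$. There are intervals $I_n$, valid over $\Theta(\kappa n)$ for every $n$, such that $\sqrt n\,|I_n|\to2\ell\,\sigma(Q)$ in probability under every non-degenerate $Q$ with a finite variance.
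\item[(iii)] We have $\ell_\alpha(\kappa)=z$ if and only if $\kappa\le\kappa_\alpha$. Moreover, $\ell_\alpha(\kappa)$ is finite if $\kappa<1/\log(1/\alpha)$ and infinite if $\kappa>1/\log(1/\alpha)$.
\end{enumerate}
\end{thm}

Table~\ref{tab} gives the two thresholds. At level 95\% and for a large kurtosis bound $K$, efficiency requires $n\approx6.3K$ observations. With fewer than about $3K$, no valid interval has a width of order $n^{-1/2}$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
Nominal level & 90\% & 95\% & 99\%\\ \hline
Critical $n/K$ for efficiency, $1/\kappa_\alpha$ & 4.1 & 6.3 & 13.3\\
Critical $n/K$ for a width of order $n^{-1/2}$, $\log(1/\alpha)$ & 2.3 & 3.0 & 4.6
\end{tabular}
\caption{Rounded numerical values of the thresholds in Theorem~\ref{thm:short}.}\label{tab}
\end{table}

\begin{rem}[One-sided bounds]
There is no such threshold for one-sided inference. Suppose that a lower confidence bound equals $\xbar-z/\sqrt n+o_P(n^{-1/2})$ under $\mathcal N(0,1)$. Add an atom of mass $\lambda/n$ at $-\sqrt n\,b/\lambda$, where $\lambda<1/\kappa$ and $b=b_\kappa(\lambda)/2$. The mixture lies in $\Theta(\kappa n)$ for large $n$, and the bound fails with probability at least $e^{-\lambda}\Phi(b-z)+o(1)$. Since $b$ is of order $\lambda^{3/4}$, this exceeds $\alpha/2$ for small $\lambda$, whatever $\kappa>0$. Hence no efficient interval that allots $\alpha/2$ to each tail can have the guarantee of Theorem~\ref{thm:kurt}.
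\end{rem}

\section{Linear regression coefficients}\label{sec:ols}

\subsection{Model and interval}

We use the basic linear model of \cite[Section 4.1]{DGG}. Let $\Theta_{\rm lin}$ be the set of distributions of $(X,Y)\in\R^p\times\R$ such that $Y=X'\beta_0+\eps$, where $\E[X\eps]=0$, the moments $\E[\|X\|^4]$ and $\E[\|X\eps\|^2]$ are finite, and the matrices $\Sigma:=\E[XX']$ and $\E[XX'\eps^2]$ are positive definite. The target is $u'\beta_0$ for a given $u\ne0$.

Let $\xi$ collect the distinct entries of $XX'$ and $XY$, and let $f(S,g):=u'S^{-1}g$ for positive definite $S$. Then $f(\xbar)=u'\widehat\beta$ is the least squares estimator and $\shat^2$ is the usual sandwich variance. Define
\[
\psi:=u'\Sigma^{-1}X\eps,\qquad
D(P):=\frac{u'\Sigma^{-1}u\;\E\big[(X'\Sigma^{-1}X)^2\big]\;\E\big[\eps^2X'\Sigma^{-1}X\big]}{\E[\psi^2]}.
\]
We set $D:=+\infty$ if $\Sigma$ is singular or $\E[\psi^2]=0$. Under homoskedasticity, $D(P)=p\,\E[(X'\Sigma^{-1}X)^2]$. Let $\CI^{\rm reg}$ be the interval \eqref{eq:CI} with $\dhat$ replaced by the closed-form quantity
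\[
\dhat^{\rm reg}:=\frac1{\sqrt n}\bigg(\frac1n\sum_{i=1}^n\big\{(\xi_i-\xbar)'\,\Omega_{\Phat}^\dagger(\xi_i-\xbar)\big\}^{3/2}+5\,D(\Phat)^{1/2}\bigg).
\]

\subsection{Properties}

A direct use of Theorem~\ref{thm:kurt} would require eight moments of $X$. Four are enough.

\begin{thm}\label{thm:ols}
\begin{enumerate}
\item[(i)] Let $0<\kappa<\kappa_\alpha$. There are $c=c(\alpha,\kappa)>0$ and $C_0=C_0(\alpha,\kappa,p)$ such that $\Prob_P(u'\beta_0\in\CI^{\rm reg})\ge1-\alpha$ for all $C\ge C_0$, all $n\ge1$, all $u\ne0$ and all $P\in\Theta_{\rm lin}$ with
\[
\E[\psi^4]/\E[\psi^2]^2\le\kappa n\qquad\text{and}\qquad D(P)\le cn.
\]
\item[(ii)] For every $C$, the interval $\CI^{\rm reg}$ is efficient and asymptotically exact at every $P\in\Theta_{\rm lin}$. On any subset where $\E_P[|\xi-\mu_P|_P^3]$ and $D(P)$ are bounded, it is asymptotically exact uniformly, and its relative excess width over the CLT-based interval is $O_P(n^{-1/2})$ uniformly.
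\end{enumerate}
\end{thm}

The model contains the expectation as the case $X=1$, where $D(P)=1$. So $\kappa_\alpha$ cannot be increased in (i). Both quantities in (i) are bounded on the class where the interval of \cite{DGG} is valid and uniformly exact. With the tuning recommended there, the relative excess width of that interval is at least of order $n^{-1/5}$. Our uniform statement in (ii) does, however, require third moments of the standardized vector $\xi$, which \cite{DGG} does not.

\section{Practical considerations}\label{sec:practice}

The constant $C_0$ comes from a finite chain of explicit inequalities, and depends neither on $n$ nor on the distribution. We have not optimized it. With the value that our proof gives, $\CI$ would equal $\R$ at any realistic sample size. Similarly, Table~\ref{tab} describes the regime where $n$ and $K$ are both large. Our results establish what can be achieved, and finding a usable multiplier remains open.

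One can avoid evaluating $C_0$ by taking $C=1+\log n$. The interval is then fully specified, and it remains efficient at every $Q$ with $\delta_1(Q)<+\infty$. Theorem~\ref{thm:kurt} applies as soon as $n\ge e^{C_0}$, a threshold that is the same for all $P$ and all $f$.

Finally, an assumption such as $P\in\Theta(\kappa n)$ is still needed and cannot be checked from the data. The gain is that no numerical bound has to be chosen, and that the width does not reflect one.

\appendix

\section{Proof of results in Section~\ref{sec:general}}

In this appendix, $A$ denotes a constant that depends only on $(\alpha,k)$ and may change from line to line. In Lemmas~\ref{lem:bulk} and~\ref{lem:bounded}, ``$C$ large'' means that $C$ exceeds a threshold that depends only on $(\alpha,k)$.

\subsection{Standardized coordinates}\label{app:coord}

Let $Q$ have a covariance matrix of rank $r\ge1$. Write $\Omega_Q=\Gamma\Gamma'$, where $\Gamma$ is $k\times r$. A sample from $Q$ can be written as $\xi_i=\mu_Q+\sqrt n\,\Gamma x_i$, where the $x_i\in\R^r$ are centered and $n\E[x_ix_i']=I$. Define
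\[
G:=\sum_ix_i,\qquad W:=\sum_ix_ix_i'-I,\qquad V:=I+W-GG'/n.
\]
The empirical mean is $\mu_Q+\Gamma G/\sqrt n$ and the empirical covariance is $\Gamma V\Gamma'$. We have $\delta_n(Q)=L+\rho$ and, when $V$ is invertible, $\dhat=\widehat L+\widehat\rho$, where
\[
L:=n\E\|x_1\|^3,\quad\rho:=\frac1{\sqrt nR(Q)},\quad
\widehat L:=\sum_i\big\|V^{-1/2}(x_i-G/n)\big\|^3,\quad\widehat\rho:=\frac1{\sqrt nR(\Phat)}.
\]
Both $L$ and $\widehat L$ are at least $n^{-1/2}$. On the event $I/2\le V\le2I$, Lemma~\ref{lem:radius} applied in both directions gives
\begin{equation}\label{eq:rho}
\rho\|G\|\le1/3\ \Longrightarrow\ \widehat\rho\le6\rho,\qquad\qquad
\widehat\rho\,\|G\|\le1/3\ \Longrightarrow\ \rho\le6\widehat\rho.
\end{equation}

If $R(Q)>0$, let $H(g):=\sqrt n\,\{f(\mu_Q+\Gamma g/\sqrt n)-f(\mu_Q)\}/\sigma(Q)$ and $v:=\nabla H(0)$. Then $\|v\|=1$, and $\|\nabla^2H(g)\|\le\rho$ whenever $\rho\|g\|<1$. So, if $\rho\|G\|<1$,
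\begin{equation}\label{eq:taylor}
|H(G)-v'G|\le\frac\rho2\|G\|^2,\qquad\|\nabla H(G)-v\|\le\rho\|G\|,\qquad\frac{\shat}{\sigma(Q)}=\|V^{1/2}\nabla H(G)\|.
\end{equation}

\subsection{Reduction to a bounded distribution}

The first lemma applies to an arbitrary $P$. The error in its part (iii) is proportional to $\lambda$, which is what allows us to avoid any fixed slack in the level.

\begin{lemma}\label{lem:bulk}
Let $C$ be large and assume that $\Prob_P(\dhat\le C^{-3})>\alpha$. There is a compact set $B$ such that $\lambda:=-n\log P(B)$ and $Q:=P_B$ satisfy:
\begin{enumerate}
\item[(i)] $\lambda\le\Lambda:=\log(2/\alpha^2)$;
\item[(ii)] $|x-\mu_Q|_Q\le9\sqrt n/C$ for all $x\in B$;
\item[(iii)] $\Prob_P\big(\dhat\le C^{-3}\text{ and }\xi_i\notin B\text{ for some }i\big)\le76(k+1)\lambda/C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma:=2/C^2$, $y(x):=(1,x')'$, $y_i:=y(\xi_i)$ and $S:=\sum_iy_iy_i'$. For any distribution $F$ with finite second moments and any $s>0$,
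\begin{equation}\label{eq:leverage}
y(x)y(x)'\le s\,\E_F[y(\xi)y(\xi)']\quad\Longleftrightarrow\quad1+|x-\mu_F|_F^2\le s.
\end{equation}
Indeed, the left side says that $(a_0+a'(x-\mu_F))^2\le s(a_0^2+a'\Omega_Fa)$ for all $(a_0,a)$.

Call the sample \emph{flat} if $y_iy_i'\le\gamma S$ for all $i$. If $\dhat\le C^{-3}$, then $n\ge C^6$ and $|\xi_i-\xbar|_{\Phat}^2\le n/C^2$ for all $i$. By \eqref{eq:leverage}, the sample is then flat.

\medskip\noindent\emph{Step 1. Two flat samples have comparable scatter.}
Take an independent second sample, with vectors $y_i^*$ and matrix $S^*$. Let $T:=S+S^*$, $w_i:=(T^\dagger)^{1/2}y_i$ and $w_i^*:=(T^\dagger)^{1/2}y_i^*$. Let $\mathcal E$ be the event that these $2n$ vectors all have squared norm at most $\gamma$. It contains the event that both samples are flat.

Swap $y_i$ and $y_i^*$ with probability $1/2$, independently for each $i$. This preserves the joint distribution, the matrix $T$ and the event $\mathcal E$. On $\mathcal E$, the average over the swaps of $\|\sum_i(w_iw_i'-w_i^*w_i^{*\prime})\|_F^2$ equals
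\[
\sum_i\|w_iw_i'-w_i^*w_i^{*\prime}\|_F^2\le\sum_i\big(\|w_i\|^4+\|w_i^*\|^4\big)\le\gamma(k+1).
\]
If the Frobenius norm of the sum is at most $1/3$, then $-T/3\le S-S^*\le T/3$, that is, $S^*/2\le S\le2S^*$. By Markov's inequality, for $C$ large,
\[
\Prob\big(\text{both samples are flat and }S^*/2\le S\le2S^*\big)\ge\alpha^2-9\gamma(k+1)\ge\alpha^2/2.
\]
By Fubini's theorem, there is a deterministic matrix $M\ge0$ such that
\begin{equation}\label{eq:M}
\Prob_P\big(\text{the sample is flat and }M/2\le S\le2M\big)\ge\alpha^2/2.
\end{equation}
Define $B:=\{x:y(x)y(x)'\le12\gamma M\}$. On the event in \eqref{eq:M}, all observations lie in $B$. This proves (i). It also shows that $\Prob_Q(M/2\le S\le2M)\ge\alpha^2/2$.

\medskip\noindent\emph{Step 2. The matrix $M$ is comparable to $M_Q:=\E_Q[S]$.}
We work under $Q$. Let $\Pi$ be the projector on the range of $M$, $u_i:=(M^\dagger)^{1/2}y_i$ and $N:=n\E[u_1u_1']$. The vectors $y_i$ lie in the range of $M$, and $\|u_i\|^2\le12\gamma$. Hence
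\[
\E\Big\|\sum_iu_iu_i'-N\Big\|_F^2\le n\E\|u_1\|^4\le12\gamma(k+1)\|N\|.
\]
By Markov's inequality and Step 1, there is an outcome for which
\[
\Pi/2\le\sum_iu_iu_i'\le2\Pi\qquad\text{and}\qquad
\Big\|\sum_iu_iu_i'-N\Big\|^2\le\frac{48\gamma(k+1)}{\alpha^2}\|N\|\le\frac{\|N\|}{108},
\]
where the last inequality holds for $C$ large. Thus $\|N\|\le2+(\|N\|/108)^{1/2}$, which forces $\|N\|\le3$. The deviation $\|\sum_iu_iu_i'-N\|$ is then at most $1/6$, so $N\ge\Pi/3$. We obtain $M/3\le M_Q\le3M$. For $x\in B$, this gives $y(x)y(x)'\le36\gamma M_Q$, and (ii) follows from \eqref{eq:leverage}.

\medskip\noindent\emph{Step 3. A flat sample rarely leaves $B$.}
We work under $P$. Let $J$ be the number of observations outside $B$, so that $\E[J]\le\lambda$. Let $S_0:=\sum_{\xi_i\in B}y_iy_i'$. Suppose that the sample is flat and $J\le1/(2\gamma)$. Then $S\le S_0+J\gamma S$, so $S\le2S_0$. If also $S_0\le2M_Q$, then $y_iy_i'\le\gamma S\le12\gamma M$ for all $i$, which means that $J=0$. Therefore
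\[
\Prob_P(\text{flat},\ J\ge1)\le\Prob_P\big(J>1/(2\gamma)\big)+\Prob_P\big(J\ge1,\ S_0\not\le2M_Q\big).
\]
The first term is at most $2\gamma\lambda$.

For the second term, condition on the set of indices outside $B$. The other observations are then i.i.d.\ from $Q$. Adding $J$ further draws from $Q$ can only increase $S_0$. The conditional probability of $S_0\not\le2M_Q$ is thus at most
\[
\Prob_Q(S\not\le2M_Q)\le\E_Q\big\|(M_Q^\dagger)^{1/2}(S-M_Q)(M_Q^\dagger)^{1/2}\big\|_F^2
\le n\E_Q\big\|(M_Q^\dagger)^{1/2}y_1\big\|^4\le36\gamma(k+1).
\]
Since $\Prob_P(J\ge1)\le\lambda$, the two terms add up to at most $38(k+1)\gamma\lambda$. This is (iii).
\end{proof}

\subsection{The bounded case}

\begin{lemma}\label{lem:bounded}
Let $C$ be large. Assume that $|\xi-\mu_Q|_Q\le9\sqrt n/C$ almost surely under $Q$, and that $\Prob_Q(\dhat\le C^{-3})>\alpha/2$. Then $d:=\delta_n(Q)\le10k/C$. Moreover, for every $t\in\R$,
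\begin{equation}\label{eq:bounded}
\Prob_Q(t\notin\CI)\le\Phi(-z+b-h)+\Phi(-z-b-h)+Ad,
\end{equation}
where $b:=\sqrt n\,(f(\mu_Q)-t)/\sigma(Q)$ and $h:=Cd/(48k)\le1$.
\end{lemma}

\begin{proof}
The assumptions imply that $n\ge C^6$ and $\Omega_Q\ne0$. We use the coordinates of Section~\ref{app:coord}. With $\tau:=9/C$, we have $\|x_i\|\le\tau$, $L\le k\tau$, $\E\|G\|^2\le k$ and $\E\|W\|_F^2\le\tau L$.

\medskip\noindent\emph{Step 1. Bound on $d$.}
For $C$ large, each of the events $\|G\|^2>8k/\alpha$ and $\|W\|>1/4$ has probability at most $\alpha/8$. So there is an outcome outside both events for which $\dhat\le C^{-3}$. For this outcome and $C$ large, $I/2\le V\le2I$ and $\widehat\rho\,\|G\|\le1/3$. By \eqref{eq:rho}, $\rho\le6/C^3$. Hence $d\le10k/C\le1$.

\medskip\noindent\emph{Step 2. Bounds on a good event.}
Let $\mathcal G:=\{\|W\|\le1/4,\ d\|G\|\le1/4\}$. Then $\Prob_Q(\mathcal G^c)\le16\tau L+16kd^2\le Ad$. In the rest of this step we work on $\mathcal G$. Since $n^{-1/2}\le d$, we have $\|G\|/\sqrt n\le1/4$ and $I/2\le V\le2I$.

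We first bound $\dhat$ from below. By convexity,
\[
\sum_i\|x_i\|^3\le4\sum_i\|x_i-G/n\|^3+\frac{4\|G\|^3}{n^2}\le8\sqrt2\,\widehat L+\frac1{16\sqrt n}\le12\widehat L.
\]
If $\widehat\rho<\rho$, then $\widehat\rho\,\|G\|\le1/4$ and \eqref{eq:rho} applies. So $\rho\le6\widehat\rho$ in all cases, and
\begin{equation}\label{eq:lowdelta}
12\,\dhat\ge\sum_i\|x_i\|^3+\rho.
\end{equation}

Next, let $s:=\shat/\sigma(Q)$, $\omega:=v'Wv$ and $a:=(v'G)^2/n\le d^2\|G\|^2\le1/16$. By \eqref{eq:taylor}, $s\ge3/(4\sqrt2)\ge1/2$ and $s\ge\sqrt{1+\omega-a}-\sqrt2\,d\|G\|$. The inequality $\sqrt{1+x}\ge1+x/2-x^2/2$, valid for $x\ge-1$, gives $\sqrt{1+\omega-a}\ge1+\omega/2-\omega^2-a$. Hence
\begin{equation}\label{eq:lows}
s\ge1+\omega/2-\omega^2-d\big(1+2\|G\|^2\big).
\end{equation}

\medskip\noindent\emph{Step 3. Moving the penalty into the sum.}
Let $c:=C/24$ and
\[
e_i:=\frac z2(v'x_i)^2+c\|x_i\|^3,\qquad
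w_i^\pm:=\pm v'x_i-(e_i-\E e_i),\qquad
g_i:=\begin{pmatrix}\sqrt z\,\{(v'x_i)^2-1/n\}\\ \sqrt{(2z+1)d}\;x_i\end{pmatrix}.
\]
The variables $w_i^\pm$ and $g_i$ are centered, and $\|\sum_ig_i\|^2=z\omega^2+(2z+1)d\|G\|^2$.

Suppose that $\mathcal G$ occurs and $t\notin\CI$. Then $|b+H(G)|>zs+C\dhat s$. By \eqref{eq:taylor}, \eqref{eq:lowdelta}, \eqref{eq:lows} and $s\ge1/2$, one of the two signs satisfies
\[
\pm b\pm v'G+\frac d2\|G\|^2>z+\frac{z\omega}2-z\omega^2-zd\big(1+2\|G\|^2\big)+c\Big(\sum_i\|x_i\|^3+\rho\Big).
\]
We have $\sum_i(e_i-\E e_i)=z\omega/2+c(\sum_i\|x_i\|^3-L)$ and $L+\rho=d$. Also $(c-z)d\ge h$ for $C$ large. Rearranging, we get
\begin{equation}\label{eq:key}
\sum_iw_i^\pm+\Big\|\sum_ig_i\Big\|^2>z\mp b+h.
\end{equation}

\medskip\noindent\emph{Step 4. Gaussian approximation.}
Since $c\tau=3/8$, we have $0\le e_i\le(z+1)\|x_i\|^2\le\|x_i\|$ for $C$ large. The constants in this step are therefore free of $C$. Let $s_\pm^2:=\sum_i\E[(w_i^\pm)^2]$. Then $|w_i^\pm|\le2\tau$ and
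\[
|s_\pm^2-1|\le3\sum_i\E\big[\|x_i\|e_i\big]\le3(z+1)L,\qquad
\sum_i\E|w_i^\pm|^3\le27L,\qquad\sum_i\E\|g_i\|^2\le Ad.
\]
For $C$ large, $1/2\le s_\pm\le2$ and $|w_i^\pm|\le s_\pm$. Apply Lemma~\ref{lem:BE} to $w_i^\pm/s_\pm$ and $g_i/\sqrt{s_\pm}$, and use $\sup_x|\Phi(x/s_\pm)-\Phi(x)|\le A|s_\pm^2-1|$. This shows that \eqref{eq:key} has probability at most $\Phi(-z\pm b-h)+Ad$. Summing over the two signs and adding $\Prob_Q(\mathcal G^c)$ proves \eqref{eq:bounded}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $\Prob_P(\dhat\le C^{-3})\le\alpha$, there is nothing to prove. Otherwise, take $B$, $\lambda$ and $Q$ from Lemma~\ref{lem:bulk}. The interval can miss $t$ only if $\dhat\le C^{-3}$, so
\begin{equation}\label{eq:split}
\Prob_P(t\notin\CI)\le e^{-\lambda}\,\Prob_Q(t\notin\CI)+76(k+1)\lambda/C^2.
\end{equation}
We claim that, for $C$ larger than a constant depending only on $(\alpha,\eta,k)$,
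\begin{equation}\label{eq:claim}
e^{-\lambda}\,\Prob_Q(t\notin\CI)\le\alpha\max\{1/2,\ e^{-\eta\lambda/2}\}.
\end{equation}
This is clear if $\Prob_Q(\dhat\le C^{-3})\le\alpha/2$. Otherwise, Lemma~\ref{lem:bounded} shows that $B$ is $\eta$-regular once $C\ge10k/\eta$. By \eqref{eq:cond}, $b:=b(B)$ then satisfies $\pi(b)\le\alpha e^{(1-\eta)\lambda}$. Let $b_0>0$ solve $\pi(b_0)=\alpha^{\eta/2}$.

\emph{Case $|b|\le b_0$.} By \eqref{eq:bounded},
\[
\Prob_Q(t\notin\CI)\le\pi(b)-\varphi(z+b_0+1)\frac{Cd}{48k}+Ad.
\]
This is at most $\pi(b)$ if $C\ge48kA/\varphi(z+b_0+1)$. The left side of \eqref{eq:claim} is then at most $\alpha e^{-\eta\lambda}$.

\emph{Case $|b|>b_0$.} Now $(1-\eta)\lambda\ge(1-\eta/2)\log(1/\alpha)$. Since $(1-\eta/2)^2\ge1-\eta$, we get $(1-\eta/2)\lambda\ge\log(1/\alpha)$, that is, $e^{-\lambda}\le\alpha e^{-\eta\lambda/2}$. This proves \eqref{eq:claim}.

Finally, $\lambda\le\Lambda$ and $1-e^{-x}\ge x/(1+x)$ show that the right side of \eqref{eq:claim} is at most $\alpha-\alpha\eta\lambda/(2+2\Lambda)$. So \eqref{eq:split} is at most $\alpha$ as soon as $C^2\ge152(k+1)(1+\Lambda)/(\alpha\eta)$. \qed

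\subsection{Proof of Proposition~\ref{prop:eff}}

We use the coordinates of Section~\ref{app:coord}. In both cases $\|G\|=O_P(1)$ and $\rho\to0$. In case (ii), this is because the continuity of $\nabla^2f$ gives $R(Q)>0$.

In case (i), $L\to0$, so $v'G\to Z$ in distribution by Lyapunov's theorem. Truncating the $x_i$ at norm $1$ changes $\sum_ix_ix_i'$ with probability at most $L$. In Frobenius norm, the truncated sum has bias at most $L$ and variance at most $L$. Hence $W=o_P(1)$. In case (ii), the same two conclusions follow from the CLT and the law of large numbers.

Thus $V-I=o_P(1)$, and \eqref{eq:taylor} gives \eqref{eq:clt}. By \eqref{eq:rho}, $\widehat\rho\le6\rho$ with probability tending to one. When $V\ge I/2$, convexity gives $\widehat L\le16\sqrt2\sum_i\|x_i\|^3$. In case (i), this is $O_P(L)$. In case (ii), $\sum_i\|x_i\|^3\le\max_i\|x_i\|\sum_i\|x_i\|^2=o_P(1)$, because $Q$ has finite second moments. The statements on $\CI$ follow by Slutsky's lemma. \qed

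\subsection{Proof of Theorem~\ref{thm:converse}}

(i) Suppose that the claim fails. For each $j\ge1$, there are $n_j$, $(P_j,t_j)\in\Theta_{n_j}$ and a $(1/j)$-regular set $B_j$ such that $e^{-\lambda(B_j)}\pi(b(B_j))>\alpha+\epsilon$. Let $Q_j:=P_j(\,\cdot\mid B_j)$. By uniform efficiency and \eqref{eq:clt}, the standardized endpoints of $I_{n_j}$ under $Q_j$ converge in distribution to $Z\pm z$. The convergence of their distribution functions is uniform, so $\Prob_{Q_j}(t_j\notin I_{n_j})=\pi(b(B_j))+o(1)$. Therefore
\[
\alpha\ge\Prob_{P_j}(t_j\notin I_{n_j})\ge e^{-\lambda(B_j)}\,\Prob_{Q_j}(t_j\notin I_{n_j})\ge\alpha+\epsilon-o(1),
\]
which is a contradiction.

(ii) Take $\eta$ from (i), and take $C$ large with $C\ge10k/\eta$. We may assume that $\Prob_P(\dhat\le C^{-3})>\alpha$, so that \eqref{eq:split} holds. By Lemma~\ref{lem:bounded}, either $\Prob_Q(t\notin\CI)\le\alpha/2$, or $B$ is $\eta$-regular and $\Prob_Q(t\notin\CI)\le\pi(b(B))+A/C$. In both cases, $\Prob_P(t\notin\CI)\le\alpha+\epsilon+A/C$. \qed

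\section{Proof of results in Section~\ref{sec:kurt}}

For $b\ne0$, the map $\lambda\mapsto\chi(b,\lambda)$ is continuous and strictly decreasing. Also, $e^{-\lambda}\pi(b)>\alpha$ if and only if $\lambda<\log(\pi(b)/\alpha)$. It follows from \eqref{eq:kappa} that
\begin{equation}\label{eq:char}
\kappa\le\kappa_\alpha\quad\Longleftrightarrow\quad e^{-\lambda}\pi(b)\le\alpha\ \text{ for all }\lambda\ge0\text{ and }|b|\le b_\kappa(\lambda).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:kurt}}

\begin{lemma}\label{lem:margin}
Let $0<\kappa<\kappa_\alpha$. There are $\epsilon\in(0,1)$ and $\lambda_1<1/\kappa$ such that $e^{-(1-\epsilon)\lambda}\pi(b)\le\alpha$ whenever $\lambda\ge\lambda_1$ or $|b|\le(1+\epsilon)b_\kappa(\lambda)$.
\end{lemma}

\begin{proof}
Choose $\epsilon$ with $(1+\epsilon)^4\kappa\le(1-\epsilon)^3\kappa_\alpha$, and let $\lambda_1:=\log(1/\alpha)/(1-\epsilon)$. Then $\kappa\lambda_1\le\kappa_\alpha\log(1/\alpha)<1$. The case $\lambda\ge\lambda_1$ is immediate. The choice of $\epsilon$ also gives $(1+\epsilon)b_\kappa(\lambda)\le b_{\kappa_\alpha}((1-\epsilon)\lambda)$, so the other case follows from \eqref{eq:char}.
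\end{proof}

\begin{lemma}\label{lem:shift}
Let $\kappa>0$, $\lambda_1<1/\kappa$ and $\epsilon>0$. There is $\eta>0$, depending only on these numbers, with the following property. If $P\in\Theta(\kappa n)$, $t=f(\mu_P)$, and $B$ is $\eta$-regular with $\lambda:=\lambda(B)\le\lambda_1$, then $|b(B)|\le(1+\epsilon)b_\kappa(\lambda)$.
\end{lemma}

\begin{proof}
Let $Q:=P_B$ and $q:=1-P(B)$. Regularity implies $n\ge\eta^{-2}$, so $q\le\lambda/n\le\lambda_1\eta^2$. We take $\eta$ small enough that $\lambda_1\eta^2+\sqrt{\kappa\lambda_1}<1$.

Let $\psi:=a'(\xi-\mu_P)$ have unit variance under $P$. Put $m:=\E_P[\psi\one_{B^c}]$ and $\nu:=\E_P[\psi^2\one_{B^c}]$. By the Cauchy--Schwarz inequality, $m^2\le q\nu$ and $\nu\le\sqrt{q\kappa n}\le\sqrt{\kappa\lambda}$. Hence
\[
(\E_Q\psi)^2=\frac{m^2}{(1-q)^2}\le\frac{q\nu}{(1-q)^2},\qquad
\mathrm{Var}_Q(\psi)=\frac{1-\nu}{1-q}-\frac{m^2}{(1-q)^2}\ge\frac{1-q-\nu}{(1-q)^2}.
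\]
In directions where $a'\Omega_Pa=0$, we have $a'(\mu_P-\mu_Q)=0$. Taking the supremum over $a$ gives
\[
g^2:=n\,|\mu_P-\mu_Q|_Q^2\le\frac{\lambda\sqrt{\kappa\lambda}}{1-\lambda_1\eta^2-\sqrt{\kappa\lambda}}.
\]
Since $\sqrt nR(Q)\ge1/\eta$, the Taylor bound in \eqref{eq:taylor}, applied at $\mu_P$, yields $|b(B)|\le g(1+\eta g/2)$ provided $\eta g<1$. As $\eta\to0$, the resulting bound divided by $b_\kappa(\lambda)$ tends to $1$, uniformly over $\lambda\in(0,\lambda_1]$. If $\lambda=0$, then $b(B)=0$.
\end{proof}

To prove Theorem~\ref{thm:kurt}, take $\epsilon$ and $\lambda_1$ from Lemma~\ref{lem:margin}, and then $\eta\le\epsilon$ from Lemma~\ref{lem:shift}. Condition \eqref{eq:cond} holds, so Theorem~\ref{thm:main} applies. \qed

\subsection{Proof of Theorem~\ref{thm:short}}

We use the following compactness fact twice. Any sequence $(U_j)$ of $[-\infty,+\infty]$-valued variables has a subsequence converging in distribution to some $U$. If $\ell_j\to\ell<+\infty$ and $s_j\to1$, then along that subsequence
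\[
\Prob(|s_jZ+U_j+b|>\ell_j)\to\Prob(|Z+U+b|>\ell)\qquad\text{for every }b,
\]
where $Z$ is independent of the other variables. Replacing the infinite values of $U$ by $0$ can only decrease the limit.

\medskip\noindent\emph{Proof of (iii).}
By the compactness fact, the infimum $\ell_\alpha(\kappa)$ is attained when it is finite. At $\lambda=b=0$, \eqref{eq:feasible} forces $\ell\ge z$, with equality only if $U=0$ almost surely. So $\ell_\alpha(\kappa)=z$ if and only if $(z,0)$ is feasible. By \eqref{eq:char}, this means $\kappa\le\kappa_\alpha$.

If $\kappa<1/\log(1/\alpha)$, the pair $(z+b_\kappa(\log(1/\alpha)),\,0)$ is feasible. If $\kappa>1/\log(1/\alpha)$, take $\lambda=1/\kappa$ and let $b\to+\infty$. The left side of \eqref{eq:feasible} tends to $e^{-1/\kappa}>\alpha$, so no pair is feasible.

\medskip\noindent\emph{Proof of (i).}
After an affine change of variable, $Q$ has mean $0$ and variance $1$. Let $\phi_n$ be the function $x\one\{|x|\le n^{1/4}\}$, centered under $Q$. For $h\in\R$ and $n$ large, define $dQ_{h,n}:=(1+h\phi_n/\sqrt n)\,dQ$. This distribution has mean $(h+o(1))/\sqrt n$, variance $1+o(1)$ and a bounded fourth moment. Under $Q$, the log-likelihood ratio of the sample is $h\sqrt n\,\xbar-h^2/2+o_P(1)$. In particular, the two sequences of product measures are contiguous.

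Let $m_n$ be $\sqrt n$ times the midpoint of $I_n$, or $0$ if $I_n$ is empty or unbounded. Along a subsequence, $(\sqrt n\,\xbar,m_n)$ converges in distribution under $Q$ to a pair $(X,m)$ in $\R\times[-\infty,+\infty]$. By Le Cam's third lemma \cite[Theorem 6.6]{vdV}, its limit under $Q_{h,n}$ is obtained by multiplying this law by $e^{hX-h^2/2}$. Call this limit $\Prob_h$. Under $\Prob_h$, we have $X\sim\mathcal N(h,1)$, and the conditional distribution of $m$ given $X$ does not depend on $h$.

Take $\lambda>0$ and $b$ with $\chi(b,\lambda)<\kappa$. Let $P_n$ be the mixture of $Q_{h,n}$, with weight $1-\lambda/n$, and of an atom at $-\sqrt n\,b/\lambda$. Its mean is $(h-b+o(1))/\sqrt n$. Its variance tends to $1+b^2/\lambda$, and its fourth central moment is $n(b^4/\lambda^3+o(1))$. Its kurtosis is thus $n(\chi(b,\lambda)+o(1))$, and $P_n\in\Theta(\kappa n)$ for large $n$. Validity gives
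\[
\alpha\ge(1-\lambda/n)^n\,\Prob_{Q_{h,n}}(\mu_{P_n}\notin I_n).
\]
Fix $\ell'>\ell$. By contiguity, $\sqrt n\,|I_n|<2\ell'$ with probability tending to one under $Q_{h,n}$. The portmanteau theorem yields
\[
e^{-\lambda}\,\Prob_h\big(|m-h+b|>\ell'\big)\le\alpha\qquad\text{for all }h\in\R.
\]

Integrate this inequality over $h\sim\mathcal N(0,j)$, and put $s_j^2:=j/(j+1)$. Under the joint distribution, $s_j^2X-h$ is $\mathcal N(0,s_j^2)$ and is independent of $(X,m)$. With $U_j:=m-s_j^2X$, we obtain $e^{-\lambda}\,\Prob(|s_jZ+U_j+b|>\ell')\le\alpha$. The variable $U_j$ does not depend on $(\lambda,b)$. Letting $j\to+\infty$, the compactness fact provides a real variable $U$ such that $(\ell',U)$ satisfies the inequality in \eqref{eq:feasible} whenever $\chi(b,\lambda)<\kappa$. By continuity in $(\lambda,b)$, this pair is feasible. Hence $\ell'\ge\ell_\alpha(\kappa)$ for every $\ell'>\ell$.

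\medskip\noindent\emph{Proof of (ii).}
Take a feasible pair $(\ell_0,U)$ with $\ell_0<\ell$, and draw $U$ independently of the data. Define
\[
I_n:=\big[\xbar+\shat\,(U\pm\ell)/\sqrt n\big]\ \text{ if }\dhat\le C^{-3},\qquad I_n:=\R\ \text{ otherwise}.
\]
The claim on the width follows from Proposition~\ref{prop:eff}(ii). We show that $I_n$ is valid for $C$ large. Below, $o(1)$ denotes a term that vanishes as $C\to+\infty$, uniformly in $n$ and $P\in\Theta(\kappa n)$.

Fix $\lambda_1$ with $\log(1/\alpha)<\lambda_1<1/\kappa$, and $\epsilon>0$ with $\epsilon\,b_\kappa(\lambda_1)\le(\ell-\ell_0)/2$. We may assume that $\Prob_P(\dhat\le C^{-3})>\alpha$. With $B$, $\lambda$ and $Q$ now taken from Lemma~\ref{lem:bulk},
\[
\Prob_P(\mu_P\notin I_n)\le e^{-\lambda}\,\Prob_Q(\mu_P\notin I_n)+o(1).
\]
If $\lambda>\lambda_1$ or $\Prob_Q(\dhat\le C^{-3})\le\alpha/2$, the right side is at most $\max\{e^{-\lambda_1},\alpha/2\}+o(1)$, which is less than $\alpha$ for $C$ large.

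Otherwise, $\delta_n(Q)\le10/C$ by Lemma~\ref{lem:bounded}. For $C$ large, Lemma~\ref{lem:shift} then provides $b'$ such that $|b'|\le b_\kappa(\lambda)$ and $|b(B)-b'|\le(\ell-\ell_0)/2$. By Proposition~\ref{prop:eff}(i) and \eqref{eq:feasible},
\[
\Prob_Q(\mu_P\notin I_n)\le\Prob\big(|Z+U+b'|>(\ell+\ell_0)/2\big)+o(1)\le\alpha e^\lambda-a+o(1).
\]
Here $a$ is the minimum of $\Prob(\ell_0<|Z+U+b'|\le(\ell+\ell_0)/2)$ over $|b'|\le b_\kappa(\lambda_1)$, which is positive by continuity. Thus $\Prob_P(\mu_P\notin I_n)\le\alpha-ae^{-\lambda_1}+o(1)\le\alpha$ for $C$ large. \qed

\section{Proof of results in Section~\ref{sec:ols}}

Consider a distribution with $D<+\infty$. Replacing $X$ by $\Sigma^{-1/2}X$ and $Y$ by a non-zero multiple of $\eps$ is an invertible linear transformation of $\xi$. If $u$ is replaced by a non-zero multiple of $\Sigma^{-1/2}u$, then $f$ undergoes an affine change. The quantities $R$, $D$ and $|b(B)|$ are unaffected. So we may assume that
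\[
\Sigma=I,\qquad\beta_0=0,\qquad\|u\|=1,\qquad\E[\psi^2]=1.
\]
Let $K:=\E\|X\|^4\ge1$ and $N:=(\E\|X\eps\|^2)^{1/2}\ge1$. Then $D=KN^2$.

\medskip\noindent\emph{Step 1. We have $1/R\le5\sqrt D$.}
A vector of Mahalanobis norm at most $1$ has the form $\E[w\xi]$, where $\E[w]=0$ and $\E[w^2]\le1$. It is therefore a pair $(H,e)$ with $\|H\|\le\sqrt K$ and $\|e\|\le N$. A point $(S,g)$ of the ellipsoid of radius $1/(5N\sqrt K)$ around $(I,0)$ thus satisfies $\|S-I\|\le1/5$ and $\|g\|\le1/(5\sqrt K)$. At such a point, the second derivative of $f$ in the direction $(H,e)$ has absolute value
\[
\big|2u'S^{-1}HS^{-1}(e-HS^{-1}g)\big|\le2\,(5/4)^2\sqrt K\,(N+1/4)\le5N\sqrt K.
\]
So this radius is admissible. Applying the result to $\Phat$ gives $\dhat^{\rm reg}\ge\dhat$. Hence $\CI^{\rm reg}\supset\CI$.

\medskip\noindent\emph{Step 2. Proof of Theorem~\ref{thm:ols}(i).}
Take $\epsilon$ and $\lambda_1$ from Lemma~\ref{lem:margin}, and set $\eta:=\epsilon$. By Step 1 and Theorem~\ref{thm:main}, it suffices to show that $|b(B)|\le(1+\epsilon)b_\kappa(\lambda)$ for every $\eta$-regular set $B$ with $\lambda:=\lambda(B)\in(0,\lambda_1]$.

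Let $Q:=P_B$ and $q:=1-P(B)\le\lambda/n$. Define
\[
T:=\E[XX'\one_{B^c}],\qquad m:=\E[X\eps\one_{B^c}],\qquad\nu:=\E[\psi^2\one_{B^c}],\qquad\theta:=N\sqrt{qK}.
\]
We have $\sqrt q\le\theta\le\sqrt{c\lambda}$, and we take $c\le1/(4\lambda_1)$. By the Cauchy--Schwarz inequality,
\[
\|T\|\le\sqrt{qK}\le1/2,\qquad\|m\|\le N\sqrt q,\qquad|u'm|\le\sqrt{q\nu},\qquad\nu\le\sqrt{\kappa\lambda}.
\]
The matrix $F:=(I-T)^{-1}$ satisfies $\|F\|\le2$ and $\|F-I\|\le2\|T\|$. The regression coefficient under $Q$ is $-Fm$. Therefore
\[
\sqrt n\,|f(\mu_Q)-u'\beta_0|=\sqrt n\,|u'Fm|\le\sqrt\lambda\,\big(\sqrt\nu+2\theta\big).
\]

The influence function under $Q$ is $(1-q)\widetilde\psi$, where $\widetilde\psi:=u'FX(\eps+X'Fm)$. In $L^2(P)$, the difference $\widetilde\psi-\psi$ has norm at most $2\|T\|N+4\sqrt K\|m\|\le6\theta$. Hence
\[
\sigma(Q)=\sqrt{1-q}\;\E\big[\widetilde\psi^2\one_B\big]^{1/2}\ge\sqrt{1-q}\,\big(\sqrt{1-\nu}-6\theta\big).
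\]
For $c$ small enough, these bounds give
\[
|b(B)|\le\frac{\sqrt\lambda\,\big\{(\kappa\lambda)^{1/4}+2\sqrt{c\lambda}\big\}}{\sqrt{1-c\lambda}\,\big\{(1-\sqrt{\kappa\lambda})^{1/2}-6\sqrt{c\lambda}\big\}}.
\]
As $c\to0$, the right side divided by $b_\kappa(\lambda)$ tends to $1$, uniformly over $\lambda\in(0,\lambda_1]$. This proves (i), with $c$ depending only on $(\alpha,\kappa)$.

\medskip\noindent\emph{Step 3. Proof of Theorem~\ref{thm:ols}(ii).}
Proposition~\ref{prop:eff}(ii) applies to every fixed $P\in\Theta_{\rm lin}$. By Step 1, Proposition~\ref{prop:eff}(i) applies along any sequence of distributions for which $\E_P[|\xi-\mu_P|_P^3]$ and $D(P)$ are bounded. In both cases, $K$ and $N$ are bounded and $\shat\to1$ in probability.

By Markov's inequality, $n^{-1}\sum_iX_iX_i'-I=o_P(1)$, $\widehat\beta=O_P(n^{-1/2})$ and $n^{-1}\sum_i\|X_i\|^4=O_P(1)$. The residuals $\widehat\eps_i$ satisfy
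\[
\frac1n\sum_i\|X_i\widehat\eps_i\|^2\le\frac2n\sum_i\|X_i\eps_i\|^2+\frac{2\|\widehat\beta\|^2}n\sum_i\|X_i\|^4=O_P(1).
\]
Thus $D(\Phat)=O_P(1)$ and $\dhat^{\rm reg}\le\dhat+O_P(n^{-1/2})$. Proposition~\ref{prop:eff} and Slutsky's lemma complete the proof. \qed

\section{Additional lemmas}

\begin{lemma}\label{lem:radius}
Let $Q$ and $F$ be distributions such that $\Omega_Q/2\le\Omega_F\le2\Omega_Q$ and $|\mu_F-\mu_Q|_Q<R(Q)/2$. Then $R(F)\ge R(Q)/6$.
\end{lemma}

\begin{proof}
Let $R$ be admissible for $Q$, with $|\mu_F-\mu_Q|_Q\le R/2$. On the ellipsoid of radius $R$ for $Q$, the symmetric bilinear form $\nabla^2f(x)$ has norm at most $\sigma(Q)/R$ with respect to $|\cdot|_Q$. Integrating it along the segment from $\mu_Q$ to $\mu_F$ gives $\|\Omega_Q^{1/2}\nabla f(\mu_F)\|\ge\sigma(Q)/2$. Hence $\sigma(F)\ge\sigma(Q)/(2\sqrt2)$.

Since $|\cdot|_Q\le\sqrt2\,|\cdot|_F$, the ellipsoid of radius $R/6$ for $F$ lies in the ellipsoid of radius $R$ for $Q$. On it, for $|h|_F\le1$,
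\[
|h'\nabla^2f(x)h|\le2\sigma(Q)/R\le4\sqrt2\,\sigma(F)/R\le6\sigma(F)/R.
\]
So $R/6$ is admissible for $F$. Let $R$ increase to $R(Q)$.
\end{proof}

\begin{lemma}\label{lem:BE}
Let $(w_i,g_i)$, $1\le i\le n$, be independent and centered, where $w_i$ is real and $g_i$ is a random vector. Assume that $|w_i|\le1$, $\sum_i\E[w_i^2]=1$ and $m:=\sum_i\E\|g_i\|^2<+\infty$. Then
\[
\sup_x\bigg|\Prob\Big(\sum_iw_i+\Big\|\sum_ig_i\Big\|^2\le x\Big)-\Phi(x)\bigg|\le6.1\sum_i\E|w_i|^3+5m.
\]
\end{lemma}

\begin{proof}
Let $S:=\sum_iw_i$ and $G:=\sum_ig_i$. We use \cite[Theorem 2.1]{CS}. It states that, for any function $\Delta$ of the observations and any $\Delta_i$ that does not depend on the $i$-th observation,
\[
\sup_x\big|\Prob(S+\Delta\le x)-\Phi(x)\big|\le6.1\sum_i\E|w_i|^3+\E|S\Delta|+\sum_i\E|w_i(\Delta-\Delta_i)|.
\]
Take $\Delta:=\|G\|^2$ and $\Delta_i:=\|G-g_i\|^2$. Expanding and using independence,
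\[
\E\big[S^2\|G\|^2\big]\le\sum_i\E\big[w_i^2\|g_i\|^2\big]+m+2\Big(\sum_i\|\E[w_ig_i]\|\Big)^2\le4m.
\]
By the Cauchy--Schwarz inequality, $\E|S\Delta|\le2m$. Next, $|\Delta-\Delta_i|\le2\|G-g_i\|\,\|g_i\|+\|g_i\|^2$, and $G-g_i$ is independent of $(w_i,g_i)$. The last sum is therefore at most $2\sqrt m\sum_i\E[|w_i|\,\|g_i\|]+m\le3m$.
\end{proof}

\end{document}
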